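\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\swapnumbers
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lemma}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Theo]{Definition}

\newcommand{\Ga}{\mathit\Gamma}
\newcommand{\Da}{\mathit\Delta}
\newcommand{\La}{\mathit\Lambda}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\mmod}{{\rm mod}\,}
\newcommand{\ind}{{\rm ind}\,}
\newcommand{\rad}{{\rm rad}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title{\sc Auslander-Reiten orbits and cycles of length three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Short cycles; directing modules; infinite radical; tilted algebras; Auslander-Reiten quiver; DTr-orbits.}
\subjclass[2020]{16G10, 16G60, 16G70}

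\begin{abstract}
The directing modules over an artin algebra lie in finitely many DTr-orbits. We prove that the same holds for the indecomposable modules lying on no cycle of length at most three, and that almost all of these belong to finitely many ends of connecting components of tilted quotient algebras. It follows that, outside the stable tubes and finitely many DTr-orbits, every indecomposable module lies on a cycle of length at most three which contains a map in the infinite radical. The number three is optimal: over a suitable gentle algebra, the modules lying on no short cycle meet infinitely many Auslander-Reiten components. We show that such a failure always comes from a tilted quotient algebra of Euclidean type.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be an artin algebra with Auslander-Reiten quiver $\Ga_A$ and translation $\tau={\rm DTr}$. An indecomposable $A$-module is directing if it lies on no cycle of non-zero non-invertible maps between indecomposable modules. There are three basic theorems on directing modules. They are determined by their composition factors, and $A$ is representation-finite if all its indecomposable modules are directing; see \cite{Rin}. Moreover, they occupy only finitely many $\tau$-orbits; see \cite{PX, Sko1, SS}. For the first two theorems it suffices to exclude short cycles, that is, cycles of length at most two; see \cite{RSS1, HL}. The third has been extended to short cycles under hypotheses on an entire component of $\Ga_A$; see \cite{Liu3, RSS2}. As for a single module on no short cycle, Jaworska, Malicki and Skowro\'nski proved that it lies on a slice of a tilted quotient algebra; see \cite{JMS1, JMS2}. This does not locate it in $\Ga_A$, because the translation changes on passing to a quotient.

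A second line of work allows cycles but restricts the depths of their maps in the radical filtration. The modules lying only on cycles of finite depth are described in \cite{MPS, Sko2}, where cycles of all lengths are taken into account. Liu and Xu considered components of $\Ga_A$ whose internal short cycles have bounded depth. They related these to tilted quotient algebras and deduced that they contain, altogether, only finitely many $\tau$-orbits; see \cite{LX}.

In this paper we impose conditions on one module at a time, and we find the exact length of cycles that governs the finiteness of the number of orbits. Our main result (\ref{main}) says that, outside the stable tubes and finitely many $\tau$-orbits, every indecomposable $A$-module lies on a cycle of infinite depth and of length at most three. It also says that the modules whose cycles of length at most three have bounded depth belong, with finitely many exceptions, to finitely many ends of connecting components of tilted quotient algebras, and that these ends are translation subquivers of $\Ga_A$. Both statements are false for short cycles, since the modules on no short cycle can meet infinitely many components; see (\ref{example}). What remains true for short cycles is given in (\ref{short}): the only additional modules form finitely many sequences over tilted quotient algebras of Euclidean type. As an application, we remove the uniformity of the bound from the finiteness criterion of Liu and Xu; see (\ref{finite}). We do not decide which of the Euclidean sequences meet infinitely many orbits, and we do not describe the stable tubes excepted in the main result.

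The proof starts from the theorem of \cite{JMS2}, and Section 2 adapts combinatorial arguments of \cite{LX}. There are two new steps. First, for modules on no short cycle, the translate over $A$ exceeds the translate over the support algebra by a bounded length; see (\ref{defect}). Secondly, over a suitable quotient of $A$, the absence of cycles of length three through one module rules out short cycles through all its translates; see (\ref{translate}) and (\ref{orbit}). Finiteness then follows by counting modules of bounded length.

\section{Preliminaries}

We fix notation and state the known results on which the paper depends. ``Almost all'' means all but finitely many.

\subsection{\sc Cycles} Let $A$ be an artin algebra over a commutative artinian ring. We write $\ell$ for the length over that ring, $D$ for the standard duality, $\mmod A$ for the category of finitely generated left modules, and $\ind A$ for the indecomposable ones, taken up to isomorphism. The {\it depth} of a map is the supremum of the $n$ such that it lies in $\rad^n(\mmod A)$.

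An {\it $r$-cycle} is a cycle of {\it at most} $r$ non-zero non-invertible maps in $\ind A$, and a {\it short cycle} is a $2$-cycle. The depth of a cycle is the largest depth of its maps. A module $X\in\ind A$ has {\it bounded $r$-cycles} if some integer bounds the depths of all $r$-cycles through $X$. A module on a cycle of finite depth lies on an oriented cycle of $\Ga_A$. Finally, we put
$$\cP(X)=\cP_A(X)=\{V\in\ind A \mid \Hom_A(V,X)\ne0\}.$$

\subsection{\sc The Translation} We use \cite{ARS} freely. In particular, $\tau=\tau_A$ is an equivalence from $\mmod A$ modulo projectives to $\mmod A$ modulo injectives, and $\ell\,\Hom(S,\tau W)=\ell\,\Ext^1(W,S)$ for $S$ simple. We also need the following facts.

\begin{enumerate}
\item[(A1)] If $\Hom(DA,\tau W)=0$, then ${\rm pd}\,W\le1$ and $\Ext^1(W,Y)\cong D\Hom(Y,\tau W)$ for all $Y$.
\item[(A2)] If $\Ext^1(V,Y')=0$ for all modules $Y'$ generated by $Y$, then $\Hom(Y,\tau V)=0$; see \cite[(5.8)]{AS}.
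\item[(A3)] A composite of irreducible maps along a sectional path of length $n$ has depth $n$, and $\Ga_A$ has no sectional cycle; see \cite[(13.3)]{IT} and \cite{BS}.
\end{enumerate}

\subsection{\sc Semi-stable Components} A module $X\in\ind A$ is {\it left stable} if $\tau^nX\ne0$ for all $n\ge0$. The {\it left stable components} of $\Ga_A$ are the connected components of the full subquiver of left stable modules. Right stable and stable modules and components are defined likewise, and {\it semi-stable} means left or right stable. A semi-stable component containing a periodic module consists of periodic modules. If it is infinite, it has shape $\mathbb{ZA}_\infty/\langle\tau^r\rangle$ and is called a {\it stable tube}; see \cite{HPR}. The following statements and their duals hold.

\begin{enumerate}
\item[(Q1)] If $X$ is left stable and not periodic, then all predecessors of $\tau^nX$ in $\Ga_A$ are left stable for large $n$; see \cite[(2.4)]{LX}.
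\item[(Q2)] In an acyclic left stable component, there are only finitely many paths between two given modules; see \cite[(2.2)]{LX}.
\item[(Q3)] A non-periodic left stable component with an oriented cycle contains a path $\tau^mY_0\to Y_{n-1}\to\cdots\to Y_0$, where $m>n\ge1$ and $Y_0,\dots,Y_{n-1}$ form a complete set of representatives of its $\tau$-orbits; see \cite[(3.6)]{Liu2}.
\item[(Q4)] Almost all semi-stable components with an oriented cycle are stable tubes. Indeed, a regular component with an oriented cycle is a stable tube by \cite{Liu1, Zh}, and each of the finitely many non-regular components has only finitely many non-trivial semi-stable components by \cite[(3.1)]{Liu2}.
\end{enumerate}

\subsection{\sc Hereditary Algebras} Let $\La$ be a connected representation-infinite hereditary artin algebra, and let $N,I\in\ind\La$ with $I$ injective. For the following facts, see \cite{DR} in the tame case and \cite{Ker, PT, Rin2} in the wild case.

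\begin{enumerate}
\item[(H1)] The sequence $\ell\,\Hom(N,\tau^nI)$ is eventually zero if $N$ is preinjective, is bounded if $N$ is regular and $\La$ is tame, and tends to infinity otherwise. The sequence $\ell\,\Hom(\tau^nI,N)$ tends to infinity if $N$ is preinjective, and is zero otherwise.
\item[(H2)] Let $\La$ be tame. There are infinitely many simple regular modules $H$ with $\tau H\cong H$. One has $\Hom(N,H)\ne0$ for all these $H$ if $N$ is preprojective, and $\Hom(N,H)=0$ for almost all of them otherwise; and dually. Moreover, for some $p>0$, applying $\tau^p$ to $\tau^nI$ adds a fixed positive radical vector to its dimension vector.
\item[(H3)] Let $\La$ be wild. There are indecomposable regular modules with self-extensions. If $N$ is regular, then it is not periodic, and $\Hom(\tau^nN,N')=0$ for any given regular module $N'$ and all large $n$.
\end{enumerate}

\subsection{\sc Tilted Algebras} Let $T$ be a tilting module over a connected hereditary artin algebra $\La$. Put $B={\rm End}_\La(T)^{\rm op}$, $F=\Hom_\La(T,-)$ and $F'=\Ext^1_\La(T,-)$. The indecomposable summands of the faithful module $F(D\La)$ form a {\it slice}, and the component of $\Ga_B$ containing them is a {\it connecting component}. For the first two facts below, see \cite{HR, Rin1}.

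\begin{enumerate}
\item[(T1)] Each module in $\ind B$ is of the form $FN$ with $\Ext^1(T,N)=0$, or $F'N'$ with $\Hom(T,N')=0$. If also $\Ext^1(T,Z)=0$, then $\Hom(FZ,FN)\cong\Hom(Z,N)$, $\Hom(FZ,F'N')\cong\Ext^1(Z,N')$ and $\Hom(F'N',FZ)=0$. On the modules killed by $\Ext^1(T,-)$, the functor $F$ preserves $\Ext^1$ and almost split sequences.
\item[(T2)] The algebra $B$ has at most two connecting components. They are acyclic, have finitely many $\tau$-orbits, and every non-zero map between modules in one of them has finite depth. If $\La$ is representation-infinite and $T$ has a non-zero preinjective summand, then the component of $F(D\La)$ contains a projective module.
\item[(T3)] A {\it cut} of $\Ga_A$ is a connected full subquiver $\Da$ such that, for every arrow $X\to Y$ of $\Ga_A$, exactly one of $Y,\tau Y$ is in $\Da$ when $X\in\Da$, and exactly one of $X,\tau^{-1}X$ is in $\Da$ when $Y\in\Da$. If $\Hom(\Da,\tau\Da)=0$, then $A/{\rm ann}(\Da)$ is tilted with slice $\Da$; see \cite[(2.8)]{Liu4}.
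\item[(T4)] If a sincere module $X\in\ind A$ lies on no short cycle, then $A$ is tilted and $X$ lies on a slice. Indeed, $X$ is faithful and is not the middle of a short chain by \cite{RSS1, HL}, so the main theorem of \cite{JMS2} applies.
\end{enumerate}

\section{Modules on oriented cycles}

This section deals with cycles of finite depth. It will allow us to pass from modules with bounded cycles to modules without cycles. The first lemma applies the construction of \cite[(2.3), (3.2)]{LX} to every orbit of a component.

\begin{Lemma}\label{unbounded}
No module in a stable tube has bounded short cycles. If $X$ lies in a non-periodic left stable component with an oriented cycle, then $\tau^kX$ does not have bounded short cycles for any large $k$.
\end{Lemma}

\begin{proof}
In a stable tube of rank $r$, let $Z_0\to Z_1\to\cdots$ be the infinite sectional path starting at a given module. For each $s>0$, there is also a sectional path of length $rs$ from $Z_{rs}=\tau^{rs}Z_{rs}$ to $Z_0$. By (A3), $Z_0$ lies on a short cycle of depth $rs$.

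For the second statement, extend the path in (Q3) by setting $Y_{i+n}=\tau^mY_i$. We have $Y_{i+2}\ne\tau Y_i$ for all $i$: the orbits differ if $n\ge3$, and $m>n$ settles the other cases. So $\cdots\to Y_1\to Y_0$ is sectional.

For large $k$, the module $M=\tau^kX$ equals $\tau^hY_i$ with $0\le i<n\le h$. The modules $Z_j=\tau^{h-j}Y_{i+j}$ are defined since $m>n$. They form a sectional path $M=Z_0\to Z_1\to\cdots$ with $Z_{ns}=\tau^{(m-n)s}M$. For $t=m(m-n)s$, we thus have sectional paths $M\rightsquigarrow\tau^tM$ and $\tau^tM\rightsquigarrow M$, of lengths $nms$ and $n(m-n)s$. Now apply (A3).
\end{proof}

\begin{Prop}\label{oriented}
Let $\mathcal O$ be the set of modules on oriented cycles of $\Ga_A$.
\begin{enumerate}[$(1)$]
\item The modules of $\mathcal O$ outside the stable tubes lie in finitely many $\tau$-orbits.
\item Only finitely many modules of $\mathcal O$ have bounded short cycles.
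\end{enumerate}
\end{Prop}

\begin{proof}
(1) Call an oriented cycle {\it mixed} if it contains a module which is not left stable and a module which is not right stable. The set $\mathcal E$ of non-stable modules on mixed cycles is finite. Indeed, if $\tau^{-k}P$ lies on a mixed cycle with $P$ projective, then it has a successor which is not right stable, so $k$ is bounded by the dual of (Q1). The translates of injective modules are treated dually.

By (Q3) and (Q4), only finitely many orbits contain a projective or injective module, or meet a semi-stable component which has an oriented cycle and is not a stable tube. Let $X\in\mathcal O$ lie outside these orbits and outside the stable tubes. Then $X$ is stable and both its semi-stable components are acyclic, so every oriented cycle through $X$ is mixed. Hence $X$ lies on a path of stable modules whose two end-points are neighbours of modules in $\mathcal E$. This path is contained in the left stable component of $X$. By (Q2), there are only finitely many such $X$.

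(2) By (1) and Lemma \ref{unbounded}, the modules in question lie in finitely many orbits. Suppose that one orbit contains infinitely many of them. By duality, we may assume that these include $\tau^kX$ for infinitely many $k>0$, where $X$ is left stable and not periodic. For large $k$, an oriented cycle through $\tau^kX$ lies in a left stable component by (Q1). This contradicts Lemma \ref{unbounded}.
\end{proof}

\section{Modules with bounded short cycles}

We now locate the modules on no short cycle, and compare their translates over $A$ with their translates over their support algebras.

\begin{Defn}\label{def}
Let $\La$ be a connected representation-infinite hereditary artin algebra, and let $T$ be a tilting $\La$-module with no non-zero preinjective summand. Suppose that ${\rm End}_\La(T)^{\rm op}$ is a quotient algebra $B=A/J$.
\begin{enumerate}[$(1)$]
\item The modules $F(\tau^nI)$, where $n\ge n_0$ and $I$ runs through the indecomposable injective $\La$-modules, form a {\it left tilted end} if $\tau_A$ and $\tau_B$ agree on them.
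\item If $J^2=J$ and $I$ is one indecomposable injective $\La$-module, then the sequence $X_n=F(\tau^nI)$, $n\ge0$, is a {\it left strand}. It is {\it tame} or {\it wild} according as $\La$ is. It is {\it essential} if infinitely many $X_n$ lie on no short cycle in $\ind A$.
\end{enumerate}
The {\it right} tilted ends and strands are the duals of the left ones of $A^{\rm op}$.
\end{Defn}

In a left strand, $\tau_BX_n=X_{n+1}$. A tilted end meets only finitely many $\tau_A$-orbits. By Lemma \ref{quotient}(1) below, a left tilted end is a predecessor-closed translation subquiver both of $\Ga_A$ and of a connecting component of $\Ga_B$.

\begin{Lemma}\label{quotient}
Let $C=A/J$, and let $Z\in\ind C$ be non-projective over $C$.
\begin{enumerate}[$(1)$]
\item The module $\tau_CZ$ embeds in $\tau_AZ$. If $\tau_AZ$ is a $C$-module, then $\tau_CZ=\tau_AZ$, and the almost split sequences ending at $Z$ over $C$ and over $A$ coincide.
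\item If $J^2=J$, and $S$ runs through the simple $A$-modules with $JS\ne0$, then
$$\ell(\tau_AZ)-\ell(\tau_CZ)\le\ell(A)\sum\nolimits_S\big(\ell\,\Ext^1_A(Z,S)+\ell\,\Ext^1_A(S,\tau_CZ)\big).$$
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $P_1\to P_0$ be a minimal projective presentation of $Z$ over $A$. Then $C\otimes P_1\to C\otimes P_0$ is a presentation over $C$. The Nakayama functors satisfy $\Hom_A(C,\nu_AP_i)\cong\nu_C(C\otimes P_i)$. Thus the largest $C$-submodule of $\tau_AZ$ is the direct sum of $\tau_CZ$ and an injective $C$-module. This gives the assertions on translates in (1). The last assertion follows because a non-split extension of $Z$ by $\tau_AZ$ is almost split as soon as all non-invertible endomorphisms of $Z$ lift; see \cite[(V.2.2)]{ARS}.

If $J^2=J$, then $\mmod C$ is closed under extensions in $\mmod A$. Hence the presentation over $C$ is minimal, and $\tau_CZ$ is the largest $C$-submodule of $\tau_AZ$. For the same reason, no simple submodule of $Q=\tau_AZ/\tau_CZ$ is a $C$-module. The exact sequence
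$$\Hom(S,\tau_AZ)\to\Hom(S,Q)\to\Ext^1_A(S,\tau_CZ)$$
bounds the multiplicity of $S$ in the socle of $Q$. Embedding $Q$ in its injective envelope gives (2).
\end{proof}

The next lemma is the argument relating short chains to short cycles in \cite{RSS1}.

\begin{Lemma}\label{ext}
Let $X,Y\in\ind A$.
\begin{enumerate}[$(1)$]
\item In a non-split exact sequence $0\to Y\to E\to X\to0$, the map $E\to X$ is non-zero and non-invertible on each indecomposable summand of $E$.
\item If $\Ext^1(X,Y)$ and $\Hom(X,Y)$ are both non-zero, or $\Ext^1(Y,X)$ and $\Hom(Y,X)$ are both non-zero, then $X$ lies on a short cycle.
\end{enumerate}
\end{Lemma}

\begin{proof}
A non-zero summand of $E$ contained in $Y$ is a summand of $Y$, hence equals $Y$ and splits the sequence. A summand mapped isomorphically onto $X$ also splits it. This proves (1). A non-zero map $X\to Y$ yields a non-zero map from $X$ to an indecomposable summand of $E$. This proves the first case of (2), and the second is dual.
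\end{proof}

\begin{Lemma}\label{nopreinj}
Let $B={\rm End}_\La(T)^{\rm op}$ be a connected tilted algebra, and let $Y$ lie in the component of $F(D\La)$. Suppose that $\{\tau_B^nY\mid n\ge j\}$ is sincere for every $j$. Then $\La$ is representation-infinite and $T$ has no non-zero preinjective summand.
\end{Lemma}

\begin{proof}
The module $Y$ is left stable, and it is not periodic by (T2). So $B$, and hence $\La$, is representation-infinite. A projective module in the component of $Y$ would have non-zero maps to $\tau^nY$ for arbitrarily large $n$. These maps have finite depth, contrary to (Q1). Now apply (T2).
\end{proof}

\begin{Prop}\label{strands}
There are finitely many essential strands which together contain almost all modules of $\ind A$ lying on no short cycle.
\end{Prop}

\begin{proof}
Every module is sincere over one of the finitely many algebras $B=A/J$ with $J^2=J$. Fix $B$, and consider the sincere $B$-modules lying on no short cycle in $\ind A$. By (T4) and (T2), each lies on a slice, and they fall into finitely many $\tau_B$-orbits. Let $Y$ be one of them. If $\tau_B^nY$ is among them for infinitely many $n>0$, then $(\tau_B^nY)_{n\ge0}$ is an essential left strand by Lemma \ref{nopreinj}. The negative powers of $\tau_B$ are treated dually.
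\end{proof}

For a tame left strand, let $\cH$ be the set of $B$-modules $FH$ with $H$ as in (H2). The summands of $T$ are preprojective or lie in tubes of rank at least two, so $\Ext^1(T,H)=0$. Thus $\cH$ is an infinite set of indecomposable modules fixed by $\tau_B$.

\begin{Lemma}\label{growth}
Let $(X_n)$ be a left strand and $M$ a $B$-module. The sequence $\ell\,\Hom(M,X_n)$ is either bounded or tends to infinity, and which case occurs does not depend on $I$.
\begin{enumerate}[$(1)$]
\item If the strand is wild and the sequence is bounded, then it is eventually zero.
\item If the strand is tame, then $\Hom(M,H)=0$ for almost all $H\in\cH$ in the bounded case, and $\Hom(M,H)\ne0$ for all $H\in\cH$ in the other case.
\end{enumerate}
The same holds for $\ell\,\Hom(X_n,M)$, with $\Hom(H,M)$ in place of $\Hom(M,H)$.
\end{Lemma}

\begin{proof}
We may assume that $M$ is indecomposable and use (T1). For $M=FN$, the statements are (H1) and (H2). For $M=F'N$, there are no non-zero maps from $M$ to $X_n$ or to a module in $\cH$, while $\Hom(FZ,M)\cong D\Hom(N,\tau Z)$. So (H1) and (H2) apply again.
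\end{proof}

The absence of short cycles enters through the following estimate.

\begin{Lemma}\label{key}
Let $B=A/J$ with $J^2=J$, and let $S$ be a simple $A$-module with $JS\ne0$. Let $0\to\tau_BX\to E\to X\to0$ be almost split in $\mmod B$, where $X$ lies on no short cycle in $\ind A$. If $\Ext^1_A(S,\tau_BX)\ne0$, then $\ell\,\Ext^1_A(S,X)\le\ell\,\Hom(E,X)$.
\end{Lemma}

\begin{proof}
Push a non-split extension of $S$ by $\tau_BX$ out along $\tau_BX\to E$. The resulting sequence $0\to E\to Y\to S\to0$ does not split, since $\Hom(S,X)=0$. By construction, the map $E\to X$ extends to $Y$.

Write $Y=Y_1\oplus Y_2$, where $Y_1$ is the indecomposable summand having $S$ as a composition factor. Then $Y_2\subseteq E$, so $E=E_1\oplus Y_2$ with $E_1=E\cap Y_1$ and $Y_1/E_1\cong S$. We have $E_1\ne0$, as the sequence does not split. Since $E\to X$ is non-zero on $E_1$, we get $\Hom(Y_1,X)\ne0$. By Lemma \ref{ext}(2), $\Ext^1_A(Y_1,X)=0$. Therefore the connecting map $\Hom(E_1,X)\to\Ext^1_A(S,X)$ is surjective.
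\end{proof}

\begin{Prop}\label{defect}
Let $(X_n)$ be an essential left strand.
\begin{enumerate}[$(1)$]
\item If it is wild, then almost all $X_n$ lie in one left tilted end.
\item If it is tame, then there is a constant $c$ such that $\tau_AX_n$ and $\tau_A^{-1}X_n$ have length at most $\ell(X_n)+c$ for all $n$. Moreover, $\tau_AH=H$ for almost all $H\in\cH$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $S$ be simple with $JS\ne0$, with projective cover $P_S$ and injective envelope $I_S$. Put $M_S=B\otimes_A\rad\,P_S$ and $M'_S=\Hom_A(B,I_S/S)$. For every $B$-module $Z$,
$$\Ext^1_A(S,Z)\cong\Hom_B(M_S,Z),\qquad \Ext^1_A(Z,S)\cong\Hom_B(Z,M'_S).$$
Let $0\to X_{n+1}\to E_n\to X_n\to0$ be almost split in $\mmod B$. It is obtained by applying $F\tau^n$ to the almost split sequence ending at $I$. Hence $\ell\,\Hom(E_n,X_n)$ and $\ell\,\Hom(X_{n+1},E_n)$ do not depend on $n$.

If $\ell\,\Ext^1_A(S,X_n)$ were unbounded, it would tend to infinity by Lemma \ref{growth}. Lemma \ref{key} would then fail for every large $n$ such that $X_n$ lies on no short cycle. So this sequence is bounded. By the dual of Lemma \ref{key}, so is $\ell\,\Ext^1_A(X_n,S)$.

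In the wild case, Lemma \ref{growth} shows that $\Ext^1_A(S,-)$ and $\Ext^1_A(-,S)$ vanish on $F(\tau^nD\La)$ for large $n$. Then (1) follows from Lemma \ref{quotient}.

In the tame case, $|\ell(X_{n+1})-\ell(X_n)|$ is bounded by (H2). So the first assertion of (2) follows from Lemma \ref{quotient}(2) and its dual. By Lemma \ref{growth}, $\Ext^1_A(S,H)$ and $\Ext^1_A(H,S)$ vanish for almost all $H\in\cH$. For these $H$, Lemma \ref{quotient} gives $\tau_AH=\tau_BH=H$.
\end{proof}

\begin{Theo}\label{short}
Let $A$ be an artin algebra. Almost all modules with bounded short cycles lie on no short cycle. Moreover, there are finitely many tilted ends and finitely many tame essential strands which together contain almost all of them.
\end{Theo}

\begin{proof}
A module which has bounded short cycles and lies on one is on an oriented cycle of $\Ga_A$. So the first statement follows from Proposition \ref{oriented}(2). The second follows from Propositions \ref{strands} and \ref{defect}(1), and the dual of the latter.
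\end{proof}

\begin{Prop}\label{count}
Only finitely many $\tau$-orbits contain a left stable non-periodic module $X$ such that no $\tau^kX$ with $k\ge0$ lies on a short cycle.
\end{Prop}

\begin{proof}
By Theorem \ref{short}, after discarding finitely many orbits, we may assume that all these $\tau^kX$ lie in a fixed finite union $\mathcal U$ of tame essential strands.

In a tame left strand, $\ell(X_{n+p})=\ell(X_n)+d$ by (H2). Here $d>0$, because $T$ has a preprojective summand and no preinjective one. Using also Proposition \ref{defect}(2) and duality, we find a constant $c$ with two properties: $\mathcal U$ has at most $cL$ modules of length at most $L$, and $\ell(\tau Y)\le\ell(Y)+c$ for all $Y\in\mathcal U$.

Take $r$ modules $X$ as in the statement, in distinct orbits and of length at most $L$. Their translates $\tau^jX$ with $0\le j<k$ are $rk$ distinct modules in $\mathcal U$ of length at most $L+ck$. So $rk\le c(L+ck)$ for all $k$, and hence $r\le c^2$.
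\end{proof}

\section{Cycles of length three}

It remains to study the tame strands. We show that their members without $3$-cycles satisfy, over a quotient of $A$, the hypothesis of Proposition \ref{count}.

\begin{Lemma}\label{orth}
Let $\cP$ be a union of sets $\cP(W)$, and let $Y$ be a module with $\Hom(Y,\cP)=0$. Then $\Ext^1(V,Y)=0$ and $\Hom(Y,\tau V)=0$ for all $V\in\cP$.
\end{Lemma}

\begin{proof}
Let $V\in\cP(W)\subseteq\cP$, and let $0\to Y\to E\to V\to0$ be exact. Write $E=E_1\oplus E_2$, where $E_1$ is a direct sum of modules in $\cP(W)$ and $\Hom(E_2,W)=0$. Then $Y\subseteq E_2$, so $V\cong E_1\oplus E_2/Y$. Since $V$ is indecomposable with $\Hom(V,W)\ne0$, we have $Y=E_2$. Thus the sequence splits. The same applies to every module generated by $Y$, and (A2) gives the second assertion.
\end{proof}

\begin{Lemma}\label{translate}
Let $U$ be a faithful $A$-module, and let $W\in\ind A$ be non-projective with $\Hom(U,\cP(W))=0$.
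\begin{enumerate}[$(1)$]
\item We have $\Hom(U,\cP(\tau W))=0$.
\item If $W$ lies on no short cycle, then $\Hom(W,\cP(\tau W))=0$ and $\tau W$ lies on no short cycle.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Lemma \ref{orth}, $\Hom(U,\tau W)=0$. Being faithful, $U$ generates $DA$, so (A1) applies to $W$. Hence $\Ext^1(W,Y)\ne0$ for every $Y\in\cP(\tau W)$. By Lemma \ref{ext}(1), $Y$ embeds in a direct sum of modules in $\cP(W)$. This proves (1).

Let $W$ lie on no short cycle. Then $\Hom(W,Y)=0$ for $Y\in\cP(\tau W)$, by Lemma \ref{ext}(2). Suppose that $\tau W$ lies on a short cycle. Its modules belong to $\cP(\tau W)$, so by (1) they receive no non-zero map from an injective module. Its maps are therefore non-zero and non-invertible modulo injectives. Applying $\tau^{-1}$ gives a short cycle through $W$, a contradiction.
\end{proof}

\begin{Prop}\label{orbit}
Let $(X_n)$ be a tame essential left strand. There are a quotient algebra $A'$ of $A$ and an integer $n_0$ with the following property. If $n\ge n_0$ and $X_n$ lies on no $3$-cycle in $\ind A$, then the modules $W_k=\tau_A^kX_n$, $k\ge0$, satisfy:
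\begin{enumerate}[$(1)$]
\item $W_k$ is a non-projective module in $\ind A'$, and $\tau_{A'}W_k=W_{k+1}$;
\item $W_k$ lies on no short cycle in $\ind A'$;
\item $\Hom(W_j,\cP_{A'}(W_k))=0$ for $j<k$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $\cR$ be the set of $W\in\ind A$ such that $\ell\,\Hom(X_n,W)$ tends to infinity. Apply Lemma \ref{growth} to the largest $B$-submodule of $W$. It shows that $\Hom(H,W)\ne0$ for all $H\in\cH$ if $W\in\cR$, and that $\Hom(H,W)=0$ for almost all $H\in\cH$ otherwise.

Put $A'=A/{\rm ann}(\cR)$. By (H1), $\cR$ contains all the $X_n$ and the summands of the faithful $B$-module $F(D\La)$. So $B$ is a quotient of $A'$. By Lemma \ref{quotient}(1) and Proposition \ref{defect}(2), $\tau_{A'}H=H$ for almost all $H\in\cH$.

Choose a faithful $A'$-module $U$ which is a finite direct sum of modules $U_i\in\cR$, such that every projective $A'$-module in $\cR$ is among the $U_i$. Choose $n_0$ so that $\Hom(X_n,U_i)\ne0$ and $X_n\not\cong U_i$ for all $i$ and all $n\ge n_0$.

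Let $n\ge n_0$ be such that $X_n$ lies on no $3$-cycle. We prove by induction on $k$ that $W_k\in\cR$, that (2) holds, and that
$$\Hom\big(U\oplus W_0\oplus\cdots\oplus W_{k-1},\;\cP_{A'}(W_k)\big)=0.\eqno(*)$$
For $k=0$, a non-zero map $U_i\to V$ with $V\in\cP_{A'}(X_n)$ would give non-zero maps $X_n\to U_i\to V\to X_n$, the first of which is not invertible. This would put $X_n$ on a $3$-cycle.

Assume the assertions for $k$. By $(*)$, $\Hom(U,W_k)=0$. Since $W_k\in\cR$, the choice of $U$ shows that $W_k$ is not projective over $A'$. Let $P\in\ind A'$ be projective. If $P\in\cR$, then $\Hom(P,W_k)=0$. Otherwise $\Hom(H,P)=0$ for almost all $H\in\cH$. So, for almost all $H$, there is a map $H\to W_k$ which does not factor through a projective $A'$-module.

Applying $\tau_{A'}$, we get $\Hom(H,\tau_{A'}W_k)\ne0$ for almost all $H$. As $\tau_{A'}W_k$ embeds in $W_{k+1}$, it follows that $W_{k+1}\in\cR$. In particular, $W_{k+1}$ is an $A'$-module, so it equals $\tau_{A'}W_k$ by Lemma \ref{quotient}(1). This proves (1) for $k$. Lemma \ref{translate}, applied over $A'$ to the faithful module in $(*)$, now gives (2) and $(*)$ for $k+1$.
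\end{proof}

Condition (3) also determines the shape of $\Ga_A$ around the $W_k$.

\begin{Lemma}\label{end}
Let $A'$ be a quotient algebra of $A$, and let $W_k=\tau_A^kW_0$ belong to $\ind A'$ for all $k\ge0$. If $\Hom(W_j,\cP_{A'}(W_k))=0$ for $j<k$, then almost all $W_k$ lie in one left tilted end.
\end{Lemma}

\begin{proof}
The annihilators of the sets $\{W_k\mid k\ge j\}$ form an ascending chain. Dropping finitely many $W_k$, we may assume that they all equal one ideal $J$. Then $C=A/J$ is a quotient of $A'$, and we work in $\mmod C$ until the last paragraph. A projective module embeds in a direct sum of $W_k$ with $k$ arbitrarily large. As $\Hom(W_j,W_k)=0$ for $j<k$, no $W_j$ is projective. So $\tau_CW_j=W_{j+1}$ by Lemma \ref{quotient}(1).

Choose $s$ such that $W_0\oplus\cdots\oplus W_s$ is faithful. Let $\cP$ be the union of the $\cP_C(W_k)$ with $k>s$, and let $(\cT,\cF)$ be the torsion pair with $\cT=\{Y\mid\Hom(Y,\cP)=0\}$. Then $\cT$ contains $W_0,\dots,W_s$, hence all injective modules. On the other hand, $\cP\subseteq\cF$ contains every indecomposable submodule of a projective module.

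Let $Y\in\cT$. By Lemma \ref{orth}, $\Ext^1(\cP,Y)=0$. In particular $\Ext^1(\rad\,C,Y)=0$, that is, ${\rm id}\,Y\le1$. Hence $\Ext^1(-,Y)$ vanishes on all submodules of modules in $\cP$. Every module in $\cF$ is filtered by such submodules, because a non-zero one has a non-zero map to a module in $\cP$. So $(\cT,\cF)$ is split. Consequently, $\cT$ is closed under successors and $\cF$ under predecessors in $\Ga_C$.

Consider the full subquiver of $\Ga_C$ formed by the $Y\in\cT$ with $\tau Y\in\cF$, and let $\Da$ be its connected component containing $W_s$. Then $\Hom(\Da,\tau\Da)=0$. To see that $\Da$ is a cut, let $Y\to Z$ be an arrow. If $Y\in\Da$, then $Z\in\cT$ is not projective. Here $Z\in\Da$ if $\tau Z\in\cF$, and $\tau Z\in\Da$ if $\tau Z\in\cT$. If $Z\in\Da$, then $Y\in\Da$ if $Y\in\cT$, and $\tau^{-1}Y\in\Da$ if $Y\in\cF$. No module lies in $\Da$ together with its translate. Thus $\Da$ is a cut, and it is acyclic by (A3). By (A1), finite direct sums of its modules are partial tilting modules, so $\Da$ is finite.

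Let $Y\in\Da$ and $j\ge0$. Each immediate predecessor $Z$ of $\tau^jY$ is either $\tau^jY'$ with $Y'\in\Da$, or $\tau^{j+1}Y'$ with $Y\to Y'$ an arrow of $\Da$. For $j=0$ this is the cut property. For $j>0$ it follows by induction, since $Z\in\cF$ is not injective and $\tau^{-1}Z\to\tau^{j-1}Y$ is an arrow. Now $\tau^{j+1}Y$ embeds in a direct sum of such modules $Z$. By induction on $j$, and then on the maximal length of a path in $\Da$ starting at $Y$, every $\tau^jY$ is cogenerated by $\Da$; compare \cite[(3.3)]{LX}. This applies to the $W_k$ with $k\ge s$, so $\Da$ is faithful. By (T3) and Lemma \ref{nopreinj}, $C={\rm End}_\La(T)^{\rm op}$ with $T$ as in Definition \ref{def}, and $\Da$ is the slice $F(D\La)$.

It remains to show, for each $Y\in\Da$, that $\tau_A$ and $\tau_C$ agree on $\tau_C^jY$ for large $j$. This holds for $Y=W_s$. Suppose that it holds for $Y$, and let $Y'$ be a neighbour of $Y$ in $\Da$. For large $j$, the almost split sequence over $A$ ending at $\tau_C^jY$ is the one over $C$. So, for large $i$, there is an arrow of $\Ga_A$ from $V=\tau_C^iY'$ to some $\tau_C^jY$ with $j$ large. Then $\tau_AV$ is an immediate predecessor of $\tau_C^{j+1}Y$ in $\Ga_A$, hence a $C$-module. Thus $\tau_AV=\tau_CV$. Since $\Da$ is finite and connected, the lemma follows.
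\end{proof}

We can now prove the main result.

\begin{Theo}\label{main}
Let $A$ be an artin algebra.
\begin{enumerate}[$(1)$]
\item There are finitely many tilted ends which together contain almost all modules with bounded $3$-cycles. In particular, the modules lying on no cycle of length at most three fall into finitely many $\tau$-orbits.
\item Outside the stable tubes and finitely many $\tau$-orbits, every module in $\ind A$ lies on a cycle of infinite depth and of length at most three.
\end{enumerate}
\end{Theo}

\begin{proof}
(1) By Proposition \ref{oriented}(2), almost all modules with bounded $3$-cycles lie on no $3$-cycle. By Theorem \ref{short} and duality, it suffices to treat those in one tame essential left strand $(X_n)$. Take $A'$ and $n_0$ from Proposition \ref{orbit}, and let $\mathcal X$ be the set of $X_n$ with $n\ge n_0$ which lie on no $3$-cycle.

For $X\in\mathcal X$ and $k>0$, we have $\tau_{A'}^kX=\tau_A^kX\ne0$ and $\Hom(X,\tau_A^kX)=0$. In particular, $X$ is not periodic. Proposition \ref{count}, applied to $A'$, shows that $\mathcal X$ meets only finitely many $\tau_{A'}$-orbits. If two members of $\mathcal X$ lie in the same $\tau_{A'}$-orbit, then one is obtained from the other by applying $\tau_A^k$ for some $k\ge0$. So $\mathcal X$ meets only finitely many $\tau_A$-orbits.

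Fix $X\in\mathcal X$. For large $m$ we have $\Hom(X_m,X)\ne0$ by (H1). If such an $X_m$ lies in $\mathcal X$, then $X\ne\tau_A^kX_m$ for all $k>0$. Hence almost all members of $\mathcal X$ in the orbit of $X$ have the form $\tau_A^kX$ with $k\ge0$. By Lemma \ref{end}, almost all of these lie in one left tilted end.

(2) A module on no $3$-cycle of infinite depth lies either on no $3$-cycle at all, or on an oriented cycle of $\Ga_A$. Apply (1) and Proposition \ref{oriented}(1).
\end{proof}

The number three cannot be lowered in either statement, and the strands cannot be omitted from Theorem \ref{short}. Our example joins Kronecker quivers by bridges, as in the domestic string algebras of \cite{Sch}.

\begin{Theo}\label{example}
Over every field there is a gentle algebra $A$ with six simple modules such that infinitely many regular components of $\Ga_A$ of shape $\mathbb{ZA}_\infty^\infty$ contain a module lying on no short cycle.
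\end{Theo}

\begin{proof}
Let $\mmod A$ be the category of finite dimensional representations of the quiver with arrows
$$\alpha,\beta:1\to2,\quad \gamma:3\to1,\quad \delta:4\to1,\quad \alpha_1,\beta_1:5\to3,\quad \alpha_2,\beta_2:6\to4,$$
subject to $\beta\gamma=\alpha\delta=\gamma\beta_1=\delta\beta_2=0$. We use the description of indecomposable modules and irreducible maps in \cite{BR}. Let $K$ be the Kronecker subquiver on the vertices $1,2$. For $n\ge1$, let $X_n$ be its indecomposable preinjective representation of dimension $(n+1,n)$.

A string leaving $K$ by $\gamma^{-1}$ can continue only with the letters $\alpha_1^{-1},\beta_1,\alpha_1^{-1},\beta_1,\dots$, so it never returns to $K$. The same holds for $\delta^{-1}$. Hence the only bands are the three Kronecker bands, and the restriction $Y_K$ of any $Y\in\ind A$ to $K$ is indecomposable or zero. Non-zero maps $X_n\to Y\to X_n$ restrict to non-zero maps $X_n\to Y_K\to X_n$. The latter are invertible, since $X_n$ is directing over $K$. So the composite $X_n\to Y\to X_n$ is invertible, and hence so are both maps. Thus $X_n$ lies on no short cycle.

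The string of $X_n$ has both ends at the vertex $1$, one on a letter $\alpha$ and one on a letter $\beta$. At the first end, we can add successive hooks
$$(\gamma^{-1}),\ (\alpha_1^{-1},\beta_1),\ (\alpha_1^{-1},\beta_1),\ \dots$$
or successive cohooks
$$(\beta,\alpha^{-1},\gamma^{-1},\alpha_1^{-1}),\ (\beta_1,\alpha_1^{-1}),\ (\beta_1,\alpha_1^{-1}),\ \dots$$
The second end is symmetric. For $u,w\in\mathbb Z$, define $Y(u,w)$ by adding to the first end $u$ hooks if $u\ge0$ and $-u$ cohooks if $u<0$, and treating the second end likewise with $w$.

The total dimension of $Y(u,w)$ at the vertices $3$ and $5$ is $2u-1$ if $u>0$, and $-2u$ otherwise. So it determines $u$, and the vertices $4$ and $6$ determine $w$. There are irreducible maps from $Y(u,w)$ to $Y(u+1,w)$ and to $Y(u,w+1)$. Over a string algebra, a module has at most two immediate successors and at most two immediate predecessors. Hence the $Y(u,w)$ form a whole component, of shape $\mathbb{ZA}_\infty^\infty$. Its only module supported on $K$ is $Y(0,0)=X_n$. So the $X_n$ lie in pairwise distinct components.
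\end{proof}

\noindent{\sc Remark.} The $3$-cycles predicted by Theorem \ref{main} are easy to see here. Let $Y'$ be obtained by appending $\beta_1$ to the first end of $Y(-1,0)$. There is a cycle $X_n\to Y(1,0)\to Y'\to X_n$, whose middle map has the simple module at $3$ as its image.

\medskip

We end with a finiteness criterion. It strengthens \cite{HL} and \cite[(3.8)]{LX}, since the bound may now depend on the module.

\begin{Theo}\label{finite}
An artin algebra $A$ is representation-finite if and only if almost every module in $\ind A$ has bounded short cycles.
\end{Theo}

\begin{proof}
If $A$ is representation-finite, then $\rad(\mmod A)$ is nilpotent, and the condition holds. Conversely, suppose that it holds and that $A$ is representation-infinite. By Theorem \ref{short}, almost all modules lie on no short cycle. By Proposition \ref{strands} and duality, we may assume that there is a left strand, with $\La$ and $T$ as in Definition \ref{def}.

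There are infinitely many $N\in\ind\La$ with $\Ext^1(N,N)\ne0$ and $\Ext^1(T,N)=0$. In the tame case, take the modules $H$ of (H2). In the wild case, take high translates of a regular module with self-extensions, using (H3). By (T1) and Lemma \ref{ext}(2), each $FN$ lies on a short cycle, a contradiction.
\end{proof}

\end{document}
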